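\documentclass{article}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\etal}{\emph{et~al.}}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\RNG}{RNG}
\DeclareMathOperator{\NNG}{NNG}
\DeclareMathOperator{\EMST}{EMST}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{A Cubic Time-Space Lower Bound for Reporting\\
Euclidean Minimum Spanning Trees in Sorted Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a set of $n$ point-sites in the plane, given in read-only
memory. With $O(s)$ cells of workspace, an algorithm of Banyassady, Barba,
and Mulzer lists the edges of the \emph{Euclidean minimum spanning tree}
$\EMST(S)$ by increasing length in $O\big((n^3/s^2)\log s\big)$ time.
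We prove that this trade-off is optimal, up to polylogarithmic factors,
for every $s$ between $1$ and $n$: any algorithm for this task needs
$\Omega\big(n^3/(s^2\log^{10} n)\big)$ time. We also prove that it takes
$\Omega\big(n^2/(s\log^5 n)\big)$ time to decide whether one given edge
belongs to $\EMST(S)$. This bound is nearly tight as well, and it answers
a question of the same authors.

Both bounds are unconditional, and they hold for randomized algorithms with
bounded error. They apply to the limited-workspace model with real
coordinates, in which a step may evaluate any Borel predicate on a constant
number of sites. We use a partition theorem of Blass to turn such
predicates into comparisons of \emph{nested keys}, and we show that each
level of nesting multiplies the running time by almost $n/s$.
\end{abstract}

\section{Introduction}

The \emph{Euclidean minimum spanning tree} $\EMST(S)$ of a set $S$ of $n$
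point-sites in the plane is the shortest tree with vertex set $S$.
With linear space, we can find it in $O(n\log n)$ time by running Kruskal's
algorithm on the Delaunay triangulation. The edges then appear by increasing
length. This order is useful in its own right, since it is the order in
which single-linkage clustering merges the clusters of $S$.

In the \emph{limited-workspace model}~\cite{AMRW11,BKM18}, the sites are
read-only, the output is a write-only stream, and there are only $O(s)$
writable cells. In this model, the convex hull and the Delaunay
triangulation can be found in roughly $n^2/s$ time, just as a list of
numbers can be sorted~\cite{BKM18}. The published bounds for the EMST are
much larger. Asano~\etal~\cite{AMRW11} need $O(n^3)$ time with constant
workspace. Banyassady, Barba, and Mulzer~\cite{BBM} extended this to
$O\big((n^3/s^2)\log s\big)$ time with $O(s)$ cells. Both algorithms can
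report the edges in sorted order. Banyassady~\etal\ asked whether the cubic
running time can be improved. They also asked for a lower bound on the
subroutine that tests whether a single edge belongs to $\EMST(S)$.

\paragraph{Our results.}
We show that every algorithm with $O(s)$ cells of workspace that reports
the edges of $\EMST(S)$ in sorted order needs
\[
  \Omega\left(\frac{n^3}{s^2\log^{10} n}\right)
\]
time (Theorem~\ref{thm:main}). Thus, for sorted output, the algorithms
of~\cite{AMRW11,BBM} are optimal up to polylogarithmic factors, over the
whole range of $s$. The same bound holds for the edges of the nearest
neighbor graph, the relative neighborhood graph, and the Delaunay
triangulation. To our knowledge, this is the first superquadratic
time-space lower bound for a geometric problem that takes $O(n\log n)$ time
with linear space. For the test of a single edge, we prove a lower bound of
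$\Omega\big(n^2/(s\log^5n)\big)$ and an upper bound of
$O\big((n^2/s)\log^2 n\big)$ (Theorems~\ref{thm:edge}
and~\ref{thm:edge-upper}).

The lower bounds allow randomization and errors. The coordinates are real
numbers, and each cell depends on a constant number of sites, as
in~\cite{BKM18}. Apart from this, the operations are almost arbitrary. For
example, an algorithm may use the floor function, or it may hash the digits
of a coordinate. There are two limitations. First, our hard instances
need very high precision, so the bounds say nothing about coordinates with
$O(\log n)$ bits. Second, the cubic bound does not extend to algorithms that
report the edges in an arbitrary order. It shows that a polynomial
improvement over~\cite{AMRW11,BBM} must give up the order.

The idea of the proof is as follows. We place the sites in many tiny
clusters, in such a way that the length of a short edge can be observed
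only by a step that involves both of its endpoints. In about $n$ steps, an
algorithm can bring together the endpoints of only about $s$ short edges.
We then regard these $n$ steps as a single round of a new algorithm, whose
input consists of the edge lengths, and we use the same fact again: in about
$n/s$ rounds, it can bring together only about $s$ pairs of edges that are
neighbors in the sorted order. A correct algorithm must compare $\Omega(n)$
such pairs. Hence, it needs about $n\cdot(n/s)\cdot(n/s)$ steps.

\paragraph{Related work.}
Borodin and Cook~\cite{BC82} and Beame~\cite{Beame91} proved that sorting
has a quadratic time-space product. Their method bounds the number of
correct outputs that can be produced while reading a constant fraction of
the input. For a problem with $n$ inputs and $n$ outputs, it cannot give
more than a quadratic bound. Yu and Zhan~\cite{YZ23} discuss the obstacles
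to going beyond this method. Pyne and Tell~\cite{PT25} study the cost of
composing small-space algorithms on uniform machines.

The work closest to ours concerns element distinctness in the comparison
model. Borodin~\etal~\cite{BFMUW87} measured the progress of an algorithm
by the number of adjacent pairs that it has compared. Yao~\cite{Yao94}
analyzed this measure on many time scales and obtained a time-space product
of $n^{2-o(1)}$. Section~\ref{sec:keys} follows this strategy. We need a
version that applies to random keys with repetitions, loses only
logarithmic factors, and can be applied repeatedly, so we give a complete
proof. For short integer keys, hashing beats Yao's
bound~\cite{BCM13,CJWW22}. Ramsey theory has long been used to replace
general tests by comparisons, see Moran, Snir, and Manber~\cite{MSM85}.
Since we must control the positions of the sites and the distances between
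them independently, we use the theorem of Blass~\cite{Blass81} in place of
Ramsey's theorem.

\section{Preliminaries and Notation}

We fix the geometric notation and the model of computation, and we collect
three tail bounds. Throughout, $n$ is sufficiently large, and logarithms are
binary. We write $[n]=\{1,\dots,n\}$, $L=\lfloor\log n\rfloor$, and $N=2^L$,
so that $N\le n<2N$.

\subsection{Proximity Graphs}

Let $S=\{p_1,\dots,p_n\}\subset\R^2$. As in~\cite{BBM}, \emph{general
position} excludes three collinear sites, four cocircular sites, and two
pairs of sites at the same distance. Algorithms have to work only for
inputs in general position. The \emph{nearest neighbor graph} $\NNG(S)$
joins each site to the closest other site. The \emph{relative neighborhood
graph} $\RNG(S)$ joins $p$ and $q$ unless some site has distance less than
$|pq|$ from both. It is a plane graph of degree at most six. If $\DT(S)$
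denotes the Delaunay triangulation, then
\[
  \NNG(S)\subseteq\EMST(S)\subseteq\RNG(S)\subseteq\DT(S).
\]
An edge is reported by writing the indices of its endpoints.

\subsection{The Model}\label{sec:model}

A cell of the workspace holds either an integer with $O(\log n)$ bits or a
real number $f(p_{i_1},\dots,p_{i_j})$. Here, $j=O(1)$, and $f$ comes from
a fixed family of $n^{O(1)}$ Borel functions. An instruction accesses
$O(1)$ cells or sites. It may branch on, or store, any Borel function of
them whose value is an integer with $O(\log n)$ bits. An algorithm may also
toss coins. This is the model of~\cite{BKM18}, with Borel functions in place
of roots of polynomials of bounded degree, and it contains the algorithms
of~\cite{AMRW11,BBM}. Some restriction on the real cells is necessary,
because an arbitrary real number can encode any number of bits.

We prove our bounds in a non-uniform setting. Fix a constant $k\ge2$.
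A \emph{geometric program} for $n$ sites is a finite directed multigraph
with a start node. Each node is a terminal node, a coin node, or a test
node. A coin node selects one of two outgoing arcs at random. A test node
has $k$ distinct indices, and it selects an outgoing arc by a Borel function
of the corresponding $k$ sites. The arcs may carry output. A \emph{step} is
the traversal of one arc. The program has \emph{space} $b$ if it has at most
$2^b$ nodes. We always take $b$ to be an integer with $b\ge\log n$.
A program \emph{solves} a problem \emph{in time} $T$ if, on each input in
general position, it makes at most $T$ steps in expectation and is correct
with probability at least $2/3$.

An algorithm with $O(s)$ cells yields a geometric program with space
$b=O(s\log n)$ and the same running time. Indeed, a node records the current
instruction, the integer cells, and, for each real cell, the function $f$
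and the indices of its arguments. The next node depends only on this record
and on either a coin or a constant number of sites.

\begin{observation}\label{obs:coins}
Suppose that a geometric program $\Pi$ with space $b$ solves a problem in
time $T\le n^3$, where $T$ is an integer. Then there is a distribution of
deterministic programs $\Pi_\omega$ with space $O(b)$ that use only the
tests of $\Pi$ and make at most $15T$ steps. On each input in general
position, $\Pi_\omega$ is correct with probability at least $3/5$.
\end{observation}

\begin{proof}
We add a step counter to the nodes and stop after $15T$ steps. By Markov's
inequality, the success probability is still at least $2/3-1/15=3/5$.
Let $\omega$ be a random string of $15T$ bits. The program $\Pi_\omega$ uses
the $t$-th bit of $\omega$ whenever step $t$ needs a coin.
\end{proof}

\subsection{Tail Bounds}

Suppose that a function of $n$ independent random variables changes by
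$O(1)$ when one variable is changed, and that its expectation is
$\Omega(n)$. By the \emph{bounded differences
inequality}~\cite{McDiarmid89}, it is at least half its expectation with
probability $1-e^{-\Omega(n)}$. The next two bounds are also standard.

\begin{lemma}\label{lem:martingale}
Let $Y_1,\dots,Y_n\in\{0,1\}$ be random variables that are determined in $n$
successive stages. Let $\pi_t$ be the probability that $Y_t=1$, conditioned
on all stages before $t$. For $0<\eps\le1$ and $\lambda>0$, with probability
at least $1-e^{-\lambda}$, we have
$\sum_t Y_t\le(1+\eps)\sum_t\pi_t+\lambda/\eps$.
\end{lemma}

\begin{proof}
The conditional expectation of $e^{\eps Y_t}$ is
$1+(e^\eps-1)\pi_t\le e^{\eps(1+\eps)\pi_t}$. Thus,
$\exp\big(\eps\sum_tY_t-\eps(1+\eps)\sum_t\pi_t\big)$ has expectation at
most $1$, and we can apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:balls}
We throw $H\le LB/8$ balls independently and uniformly into $B\le2^L$ bins.
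A ball \emph{overflows} if its bin already contains at least $L$ balls.
For every integer $\lambda\ge1$, the probability that at least $\lambda$
balls overflow is at most $e^{-\lambda}$.
\end{lemma}

\begin{proof}
If $\lambda$ balls overflow, then for some $j\ge1$, there are $j$ bins that
together receive at least $u=jL+\lambda$ balls. For a given $j$, this has
probability at most
\[
  B^j\binom{H}{u}\Big(\frac jB\Big)^u
  \le B^j\Big(\frac{eHj}{uB}\Big)^u
  \le 2^{jL}\Big(\frac e8\Big)^u
  \le\Big(\frac2e\Big)^{jL}e^{-\lambda}.
\]
The sum over all $j\ge1$ is at most $e^{-\lambda}$.
\end{proof}

\section{Finding Equal Keys with Limited Workspace}\label{sec:keys}

In this section, there is no geometry. A \emph{key} is an element of
$\{0,\dots,N-1\}$, written with $L$ bits. The first $d$ bits are its
\emph{$d$-prefix}. All keys are chosen independently and uniformly at
random. Among $n$ such keys, we expect $\Theta(n)$ equal pairs. Our goal is
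to bound the rate at which a program can compare these pairs.

\subsection{From One Prefix Length to the Next}

A \emph{comparison program} for the keys $x_1,\dots,x_n$ with \emph{space}
$b$ and \emph{load} $m$ has at most $2^b$ nodes. Each node carries a finite
decision tree of three-way comparisons $x_i:x_j$, with $i\ne j$. Each path
of this tree involves at most $m$ distinct indices, and each leaf names the
next node. The evaluation of one tree is a \emph{round}. A \emph{run} is
given by an arbitrary first node and a number of rounds.

Fix a run and an integer $0\le d\le L$. A \emph{$d$-bucket} is the set of
all indices whose keys have a given $d$-prefix. An index becomes
\emph{$d$-matched} when it is first compared with another index of its
$d$-bucket. Let $i_1,i_2,\dots$ be the $d$-matched indices, in the order in
which they become $d$-matched. If one comparison contributes two indices,
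the smaller one comes first. The \emph{rank} of $i_t$ is the number of
indices among $i_1,\dots,i_t$ that lie in its $d$-bucket. Let $A_d$ be the
number of $d$-matched indices, and let $F_d$ be the number of those with
rank at least $3$.

\begin{observation}\label{obs:fresh}
Condition on the $d$-prefixes of all keys and on the keys
$x_{i_1},\dots,x_{i_{t-1}}$. This determines whether $i_t$ exists. If so, it
also determines $i_t$ and its rank, and the last $L-d$ bits of $x_{i_t}$ are
uniformly distributed.
\end{observation}

\begin{proof}
We simulate the run, knowing only the $d$-prefixes at the beginning. They
decide every comparison between different $d$-buckets. Before a comparison
inside a $d$-bucket, we read the remaining bits of its two keys, unless we
have read them already. This simulation reads the keys in the order
$i_1,i_2,\dots$, and it selects each key without looking at any unread bits.
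\end{proof}

One more bit halves the number of matched indices, except for the effect of
buckets with three or more of them. From now on, $\lambda\ge1$ is an integer.

\begin{lemma}\label{lem:halve}
For a fixed run and $d<L$, with probability at least $1-e^{-\lambda}$,
\[
  A_{d+1}\le\Big(1+\frac1L\Big)\frac{A_d}{2}+2F_d+2\lambda L.
\]
\end{lemma}

\begin{proof}
Call $i_t$ a \emph{repeat} if one of $i_1,\dots,i_{t-1}$ lies in its
$(d+1)$-bucket. Suppose that a $(d+1)$-bucket contains $a>0$ indices that
are $(d+1)$-matched. Then $a\ge2$, and all these indices are $d$-matched.
Hence, the bucket contains at least $a-1\ge a/2$ repeats. It follows that
$A_{d+1}$ is at most twice the number of repeats.

No repeat has rank $1$, and at most $F_d$ repeats have rank $3$ or more.
At most $A_d/2$ indices have rank $2$. By Observation~\ref{obs:fresh}, each
of them is a repeat with conditional probability $1/2$.
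Lemma~\ref{lem:martingale} with $\eps=1/L$ bounds the number of repeats of
rank $2$ by $(1+1/L)A_d/4+\lambda L$.
\end{proof}

To control $F_d$, we go back to a shorter prefix.

\begin{lemma}\label{lem:triples}
Let $K=2^\kappa\ge2L$, let $\kappa\le d\le L$, and set $d'=d-\kappa$.
For a fixed run of $w$ rounds with $mw\le L2^{d'}/8$, with probability at
least $1-3e^{-\lambda}$,
\[
  F_d\le4(L/K)^2A_{d'}+3\lambda.
\]
\end{lemma}

\begin{proof}
In this proof, order and rank refer to the sequence of $d'$-matched indices.
We call such an index \emph{late} if its rank exceeds $L$. An index that is
not late is a \emph{second} if exactly one earlier index lies in its
$d$-bucket, and it is a \emph{third} if at least two do. Suppose that a
$d$-bucket contains $a\ge3$ indices that are $d$-matched. They are all
$d'$-matched, so at least $a-2$ of them are late or thirds. Thus, $F_d$ is at
most the number of late indices plus the number of thirds.

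The run involves at most $mw$ distinct indices. In the order of their first
appearance in any comparison, their keys are independent and uniform.
We apply Lemma~\ref{lem:balls} to these keys, with the $d'$-buckets as bins.
It shows that at most $\lambda$ indices are late, except with probability
$e^{-\lambda}$.

Let $Y$ be the number of seconds and $Z$ the number of thirds. Each
$d'$-bucket consists of $K$ $d$-buckets. By Observation~\ref{obs:fresh},
each new $d'$-matched index falls into a uniformly random one of them.
Hence, it is a second with conditional probability at most $L/K$. If it is
not late, it is a third with conditional probability $u/K$, where $u$ is the
number of earlier seconds in its $d'$-bucket. Each $d'$-bucket contributes at
most $L$ such terms, so these probabilities sum to at most $LY/K$.
Two applications of Lemma~\ref{lem:martingale} with $\eps=1$ give
\[
  Y\le2(L/K)A_{d'}+\lambda
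  \qquad\text{and}\qquad
  Z\le2(L/K)Y+\lambda,
\]
except with probability $2e^{-\lambda}$. Since $2L/K\le1$, we get
$Z\le4(L/K)^2A_{d'}+2\lambda$.
\end{proof}

\subsection{All Prefix Lengths}

We now double the length of the run for each additional bit. The two effects
cancel, so that the number of matched indices hardly grows. The space bound
enters through a union bound over the first node of the run.

\begin{lemma}\label{lem:ties}
There is a constant $C$ such that, for every $m\ge1$, there is an integer
$w(m)\ge n/(CmL^2)$ with the following property. For every comparison
program with space $b$ and load $m$, with probability at least $1-1/n$, all
runs of $w(m)$ rounds satisfy $A_L\le C(m+bL^2)$.
\end{lemma}

\begin{proof}
Let $K=2^\kappa$ be the smallest power of two that is at least $16L^3$, and
let $2^h$ be the smallest power of two that is at least $16mK/L$. Then
$2^h=O(mL^2)$. We set $w(m)=\max\{1,2^{L-h}\}$. If $h\ge L$, the claim is
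clear, as one round involves at most $m$ indices. So let $h<L$.

Set $d_0=\max\{h,\kappa\}\le L$ and $\lambda=3b$. For $d\ge d_0$, let
$w_d=2^{d-h}$. By the choice of $h$, we have
\[
  mw_{d_0}\le m+L
  \qquad\text{and}\qquad
  mw_{d+1}\le L2^{d-\kappa}/8.
\]
For each $d_0\le d<L$ and each node, we apply Lemmas~\ref{lem:halve}
and~\ref{lem:triples} to the run of $w_{d+1}$ rounds from this node.
The probability that one of the conclusions fails is at most
$4L2^be^{-\lambda}\le1/n$. We fix keys for which they all hold.

Define $a_{d_0}=mw_{d_0}$ and $a_{d+1}=(1+2/L)a_d+8\lambda L$. We claim that
every run of $w_d$ rounds has $A_d\le a_d$, for $d_0\le d\le L$. For $d=d_0$,
this follows from the bound on the load. Assume that the claim holds up to
$d<L$, and consider a run of $w_{d+1}$ rounds. If we cut it into shorter
runs, then each matched index is matched in at least one of them. Cutting it
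into two runs of $w_d$ rounds gives $A_d\le2a_d$.

Next, let $d'=d-\kappa$. If $d'\ge d_0$, we cut the run into $2K$ runs of
$w_{d'}$ rounds and get $A_{d'}\le2Ka_{d'}$. If $d'<d_0$, then
$A_{d'}\le mw_{d+1}=2Km2^{d'-h}\le2Ka_{d_0}$. In both cases,
$A_{d'}\le2Ka_d$. Now, Lemma~\ref{lem:triples} gives
\[
  F_d\le\frac{8L^2}{K}\,a_d+3\lambda\le\frac{a_d}{2L}+3\lambda,
\]
and Lemma~\ref{lem:halve} gives
\[
  A_{d+1}\le\Big(1+\frac1L\Big)a_d+\frac{a_d}{L}+6\lambda+2\lambda L
  \le a_{d+1}.
\]
This proves the claim. Finally,
$a_L\le e^2(m+L+8\lambda L^2)=O(m+bL^2)$.
\end{proof}

\subsection{Nested Keys}\label{sec:nested}

Suppose now that each index $i$ has $r$ keys $x_i^1,\dots,x_i^r$, one for
each \emph{level}. For $I\subseteq[n]$, we define $I_0=I$ and
\[
  I_j=\big\{i\in I_{j-1} : x_i^j=x_{i'}^j
  \text{ for some } i'\in I_{j-1}\setminus\{i\}\big\},
  \qquad j=1,\dots,r.
\]
The \emph{view} of $I$ consists of the outcomes of all three-way comparisons
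$x_i^j:x_{i'}^j$ with $1\le j\le r$ and $i,i'\in I_{j-1}$. Thus, a key of $i$
is visible only if $i$ has a partner in $I$ at each of the previous levels.

A \emph{nested program} of \emph{depth} $r$ with space $b$ has at most $2^b$
nodes, one of which is the start node. Each node has a set $I$ of at most
$k$ indices, and the next node is a function of the view of $I$. A step at
this node \emph{$j$-exposes} the indices in $I_j$. A terminal node is
modeled as a loop with $I=\emptyset$.

\begin{theorem}\label{thm:nested}
For all constants $k$, $r$, and $\gamma>0$, there is a constant $c>0$ such
that the following holds. Consider a nested program of depth $r$ with space
$b$, and let
\[
  T\le c\,\frac{n^{r+1}}{(b\log^4n)^r}.
\]
With probability at least $1-r/n$, the first $T$ steps $r$-expose fewer than
$\gamma n$ distinct indices.
\end{theorem}

\begin{proof}
We may assume that the constant $C$ in Lemma~\ref{lem:ties} is an integer.
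Define
\[
  M_0=k,\qquad W_0=1,\qquad
  M_j=C(M_{j-1}+bL^2),\qquad W_j=w(M_{j-1})\,W_{j-1}.
\]
Let $\mathcal E_j$ be the event that, for every node, the $W_j$ steps that
start at this node $j$-expose at most $M_j$ distinct indices. We show by
induction that $\Pr[\mathcal E_j]\ge1-j/n$. The event $\mathcal E_0$ always
holds.

Let $j\ge1$, and fix the keys of all levels other than $j$. This determines
the set $I_{j-1}$ of every node. We construct a comparison program for the
keys of level $j$, on the same set of nodes. One round simulates $W_{j-1}$
steps of the nested program. To simulate a step, it compares all pairs in
$I_{j-1}$. The outcomes, together with the fixed keys, determine the view.
If a round is about to involve more than $M_{j-1}$ distinct indices, we
abort it and go to the start node. This comparison program has space $b$ and
load $M_{j-1}$, and it does not depend on the keys of level $j$. Hence, the
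conclusion of Lemma~\ref{lem:ties} holds for it with probability at least
$1-1/n$.

If $\mathcal E_{j-1}$ holds as well, then no round is aborted. In this case,
$w(M_{j-1})$ rounds simulate $W_j$ steps, and the $L$-matched indices are
exactly the $j$-exposed ones. So $\mathcal E_j$ holds. Averaging over the
fixed keys, we get $\Pr[\mathcal E_j]\ge\Pr[\mathcal E_{j-1}]-1/n$.

We have $M_j=O(bL^2)$ for all $j\le r$. Thus, $W_1=\Omega(n/L^2)$, and
$W_j=\Omega\big(W_{j-1}\,n/(bL^4)\big)$ for $j\ge2$. This gives
$TM_r/W_r=O(cn)$. If $M_r\le\gamma n/2$, then on $\mathcal E_r$ the number
of $r$-exposed indices is at most $(T/W_r+1)M_r\le O(cn)+\gamma n/2$.
Otherwise, $n=O(bL^2)$, and this number is at most $kT=O(cn)$. In both
cases, the claim follows for a sufficiently small $c$.
\end{proof}

\section{From Geometric Tests to Comparisons}\label{sec:geometry}

Given a geometric program, we now construct inputs on which it behaves like
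a nested program. Each site will be described by a real parameter.

\subsection{Patterns in Perfect Sets}

A subset of $\R$ is \emph{perfect} if it is nonempty and closed and has no
isolated points. The \emph{gaps} of a finite set $\{t_1<\dots<t_\ell\}$ are
the intervals $[t_i,t_{i+1}]$. If their lengths are distinct, they define a
linear order on $\{1,\dots,\ell-1\}$, the \emph{pattern} of the set. There
are $(\ell-1)!$ patterns.

\begin{observation}\label{obs:patterns}
Every perfect set $Q$ contains finite subsets with all patterns.
\end{observation}

\begin{proof}
We use induction on $\ell$. Delete the smallest gap from the desired pattern,
and realize the remaining pattern in $Q$. Let $t$ be the point at which the
deleted gap has to be inserted. We add a point of $Q\setminus\{t\}$ that is
sufficiently close to $t$. On whichever side of $t$ it lies, it creates a new
smallest gap at the correct position, and the order of the other gaps is
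preserved.
\end{proof}

The theorem of Blass says that a Borel coloring can be reduced to this many
colors.

\begin{theorem}[Blass~\cite{Blass81}]\label{thm:blass}
Let $P\subseteq\R$ be perfect. Color the $k$-element subsets of $P$, viewed
as increasing $k$-tuples, with finitely many colors, so that each color
class is a Borel set. Then there is a perfect set $Q\subseteq P$ whose
$k$-element subsets have at most $(k-1)!$ colors.
\end{theorem}

We will apply the theorem to the following set.

\begin{lemma}\label{lem:skew}
There is a perfect set $P\subseteq[0,1/9]$ such that, for every finite
$X\subset P$,
\begin{enumerate}[({P}1)]
\item the lengths of any two gaps of $X$ differ by a factor of at least $8$;
and
\item for $X'\subseteq X$, two gaps of $X'$ compare in the same way as the
largest gaps of $X$ that they contain.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite binary string $\sigma$, let $\mu(\sigma)$ be the integer with
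binary representation $1\sigma$. Let $P$ consist of the numbers
\[
  t(\alpha)=\sum_{j\ge0}\alpha_{j+1}10^{-\mu(\alpha_1\dots\alpha_j)},
  \qquad\alpha\in\{0,1\}^{\mathbb N}.
\]
The map $\alpha\mapsto t(\alpha)$ is continuous and strictly increasing with
respect to the lexicographic order, so $P$ is perfect. For distinct
$t=t(\alpha)$ and $t'=t(\alpha')$, let $\Delta(t,t')=\mu(\sigma)$, where
$\sigma$ is the longest common prefix of $\alpha$ and $\alpha'$. This is the
first decimal place in which $t$ and $t'$ differ. As all digits are $0$ or
$1$,
\[
  \tfrac89\,10^{-\Delta(t,t')}\le|t-t'|\le\tfrac{10}9\,10^{-\Delta(t,t')}.
\]
For each $\sigma$, at most one gap of $X$ leads from a sequence that starts
with $\sigma0$ to one that starts with $\sigma1$. Thus, the gaps of $X$ have
distinct values of $\Delta$, and (P1) follows. Property~(P2) holds because
$\Delta(t,t'')=\min\{\Delta(t,t'),\Delta(t',t'')\}$ for $t<t'<t''$.
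\end{proof}

\subsection{The Hard Instances}

We place the sites on two curves. For $t\in[0,1/9]$, let
\[
  \rho(t)=(t,t^2)
  \qquad\text{and}\qquad
  \beta(t)=\rho(t)+\frac{(2t,-1)}{\sqrt{1+4t^2}}.
\]
The \emph{red} curve $\rho$ is an arc of a parabola, and the \emph{blue}
curve $\beta$ runs parallel to it at distance $1$. Neither curve is contained
in a line or a circle. For $\beta$, this is because the parallel curves of
lines and circles are again lines and circles. Both curves are compact and
analytic, so they meet each line and each circle in finitely many points.

An instance is specified by a vector $x=(x_1,\dots,x_n)$ of integers and a
linear order $\prec$ on $[n]$. The indices with a common value $x_i$ form a
\emph{cluster}. We arrange the indices from left to right by increasing
$x_i$, and within each cluster according to $\prec$. Suppose that
$t_1,\dots,t_n\in P$ appear in this arrangement. For each index $i$ except
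the leftmost one, let $g_i$ be the gap with right endpoint $t_i$. A gap is
\emph{short} if it lies within a cluster, and \emph{long} otherwise. We say
that $t_1,\dots,t_n$ \emph{realize} $(x,\prec)$ if, in addition,
\begin{enumerate}[(i)]
\item every short gap is smaller than every long gap;
\item the long gaps increase from left to right; and
\item a short gap $g_i$ is smaller than a short gap $g_j$ if and only if
$i\prec j$.
\end{enumerate}
As in Section~\ref{sec:nested}, for $I\subseteq[n]$, the set $I_1$ consists
of the indices in $I$ that share their cluster with another index of $I$.

\begin{lemma}\label{lem:instances}
Let $\Pi$ be a geometric program for $n$ sites, and let each index be colored
red or blue. For every pair $(x,\prec)$, we can choose parameters
$t_1,\dots,t_n\in P$ that realize $(x,\prec)$ so that the following holds.
Let $S(x,\prec)$ consist of the sites $p_i=\rho(t_i)$ for red $i$ and
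$p_i=\beta(t_i)$ for blue $i$. Then $S(x,\prec)$ is in general position.
Moreover, for each test node of $\Pi$, with index set $I$, the outcome on
$S(x,\prec)$ depends only on the comparisons $x_i:x_j$ for $i,j\in I$ and on
the restriction of $\prec$ to $I_1$.
\end{lemma}

\begin{proof}
The color of a $k$-element set $X\subset P$ records its pattern. It also
records, for each test node and each bijection between the indices of this
node and $X$, the arc that is selected when the sites have these parameters.
This is a Borel coloring with finitely many colors. Let $Q$ be the perfect
set from Theorem~\ref{thm:blass}. By Observation~\ref{obs:patterns}, all
$(k-1)!$ patterns occur in $Q$, and different patterns have different colors.
Hence, within $Q$, the pattern determines the color. In other words, for
parameters from $Q$, the outcome of a test depends only on the left-to-right
order of its $k$ indices and on the pattern of their parameters.

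By Observation~\ref{obs:patterns}, we can realize $(x,\prec)$ in $Q$. The
conditions are strict inequalities, so each $t_i$ can be replaced
independently by any point of $Q$ in a small neighborhood. There are
infinitely many such points. We fix the sites one after the other. To
maintain general position, each new site must avoid finitely many lines and
circles, and this excludes only finitely many parameters.

Now consider a test node with index set $I$. The left-to-right order of $I$
follows from the comparisons $x_i:x_j$ and from the restriction of $\prec$ to
$I_1$. Let $j$ and $i$ be consecutive in this order, with $j$ on the left.
If $x_j=x_i$, then $i\in I_1$, and by~(iii) the largest gap between $t_j$ and
$t_i$ is the short gap $g_i$. If $x_j<x_i$, then by~(i) and~(ii) it is the
long gap just before the cluster of $i$. By (i)--(iii), the given information
determines the order of all these largest gaps. By~(P2), it thus determines
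the pattern of $\{t_i : i\in I\}$, and hence the outcome of the test.
\end{proof}

\section{A Time-Space Trade-Off for Testing One Edge}\label{sec:edge}

We first use one level of keys. This gives a lower bound for the test that
is at the heart of the algorithm of Asano~\etal~\cite{AMRW11}.

\begin{theorem}\label{thm:edge}
A geometric program with space $b$ that decides whether a given edge belongs
to $\EMST(S)$ needs time $\Omega\big(n^2/(b\log^4n)\big)$. In particular,
for $s\in\{1,\dots,n\}$, an algorithm with $O(s)$ cells of workspace needs
time $\Omega\big(n^2/(s\log^5n)\big)$.
\end{theorem}

\begin{proof}
For convenience, we use $n+2$ sites. The odd indices are red, the even
indices are blue, and the given edge is $e=p_{n+1}p_{n+2}$. We apply
Lemma~\ref{lem:instances} to the given program $\Pi$.

Each of the two curves has diameter less than $1$. A direct calculation
shows that
\[
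  |\beta(t')-\rho(t)|^2=1+\theta\,(t-t')^2,
  \qquad\text{where }
  \theta=\frac{2}{\sqrt{1+4t'^2}}+1+(t+t')^2\in[2.9,3.1].
\]
Thus, Kruskal's algorithm first connects each color class, and the only
bichromatic edge of the EMST is the closest bichromatic pair. By~(P1), if the
smallest gap has endpoints of different colors, then they form this pair.

Let $x_1,\dots,x_n$ be random keys, and set $x_{n+1}=x_{n+2}=N$. Let $\prec$
be the order $n+1,n+2,1,2,\dots,n$. In $S(x,\prec)$, the smallest gap is
$g_{n+2}$, so $e$ belongs to the EMST. A cluster in $[n]$ is \emph{mixed} if
it consists of exactly one red and one blue index. For a mixed cluster
$\{i,j\}$, let $\prec_{ij}$ be obtained from $\prec$ by moving $i$ and $j$ to
the front. In $S(x,\prec_{ij})$, the smallest gap lies between $t_i$ and
$t_j$, so $e$ does not belong to the EMST.

The expected number of mixed clusters is
$\lfloor n^2/4\rfloor N^{-1}(1-1/N)^{n-2}=\Omega(n)$, and changing one key
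changes their number by at most $2$. Hence, for a constant $\gamma>0$, there
are at least $10\gamma n$ mixed clusters with probability $1-o(1)$.

Assume that $\Pi$ runs in time $T\le c'n^2/(b\log^4n)$, for a sufficiently
small constant $c'>0$. Consider the programs $\Pi_\omega$ from
Observation~\ref{obs:coins}. By Lemma~\ref{lem:instances}, on the inputs
$S(x,\prec)$, each $\Pi_\omega$ acts as a nested program of depth $1$ for the
keys $x_1,\dots,x_n$. Here, we drop the indices $n+1$ and $n+2$ from all
index sets. By Theorem~\ref{thm:nested}, fewer than $\gamma n$ indices are
$1$-exposed, with probability $1-o(1)$.

Now pick a mixed cluster $\{i,j\}$ uniformly at random. With probability at
least $9/10-o(1)$, neither $i$ nor $j$ is $1$-exposed. Then, for each test on
the computation path, $\prec$ and $\prec_{ij}$ agree on $I_1$. By
Lemma~\ref{lem:instances}, the program $\Pi_\omega$ follows the same path on
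$S(x,\prec)$ and on $S(x,\prec_{ij})$, so it is wrong on one of them. However,
for any two inputs, $\Pi_\omega$ is correct on both with probability at least
$1/5$. This is a contradiction.
\end{proof}

For constant workspace, the $O(n^2)$-time test of~\cite{AMRW11} is thus
nearly optimal. For larger $s$, we can use the parallel walks of~\cite{BBM},
with a random sample in place of their $s$-net.

\begin{theorem}\label{thm:edge-upper}
Let $s\in\{1,\dots,n\}$. We can decide whether a given edge belongs to
$\EMST(S)$ in $O\big((n^2/s)\log^2n\big)$ expected time, using $O(s)$ cells
of workspace.
\end{theorem}

\begin{proof}
By~\cite[Lemma~3.1]{BBM}, the neighbors in $\RNG(S)$ of any $O(s)$ sites can
be found in $O(n\log n)$ time with $O(s)$ cells. We first check that the
given edge $e=pq$ lies in $\RNG(S)$. Let $G$ be the plane graph formed by the
edges of $\RNG(S)$ of length at most $|pq|$. Then $e\in\EMST(S)$ if and only
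if $e$ is a bridge of $G$, that is, if and only if the two half-edges of $e$
lie on the same boundary cycle of a face of $G$.

We sample $s$ sites independently, and we mark all half-edges of $G$ that
start at $p$, at $q$, or at a sampled site. There are $O(s)$ of them. From
each marked half-edge, we walk along its boundary cycle to the next marked
half-edge. One step of all walks together takes $O(n\log n)$ time. When the
walks are complete, we know which marked half-edges share a cycle.

A sequence of $\ell$ distinct consecutive half-edges has at least $\ell/6$
starting sites, so it is unmarked with probability at most
$e^{-\ell s/(6n)}$. There are $O(n)$ such sequences. Hence, the expected
length of the longest walk is $O\big((n/s)\log n\big)$.
\end{proof}

\section{A Cubic Lower Bound for the Sorted Order}\label{sec:sorted}

We now use two levels of keys. The first level determines the clusters, and
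the second level determines the lengths of the short edges.

\subsection{Critical Pairs}

All indices are red. Each index $i$ receives two random keys $x_i$ and
$y_i$. In addition, we choose a random permutation $z$ of $[n]$ to break
ties. We set $i\prec j$ if $(y_i,z_i)$ is lexicographically smaller than
$(y_j,z_j)$, and we write $S(x,y,z)$ for the set $S(x,\prec)$ from
Lemma~\ref{lem:instances}. A pair $\{i,j\}$ of indices is \emph{critical} if
\begin{enumerate}[(a)]
\item $y_i=y_j$, and no other index has this $y$-key;
\item $x_i\ne x_j$; and
\item the clusters of $i$ and of $j$ each contain an index whose $y$-key is
smaller than $y_i$.
\end{enumerate}
Note that this definition does not depend on $z$.

\begin{lemma}\label{lem:critical}
There is a constant $\gamma>0$ such that there are at least $\gamma n$
critical pairs with probability $1-o(1)$. The critical pairs are pairwise
disjoint.
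\end{lemma}

\begin{proof}
Disjointness follows from~(a). Fix a pair $\{i,j\}$. With probability
$(2N)^{-1}(1-1/N)^{n-1}=\Omega(1/n)$, conditions~(a) and~(b) hold and
$y_i\ge N/2$. Condition on this event and on the keys of $i$ and $j$. The
other indices remain independent. Each of them has probability at least
$1/(2N)$ to lie in the cluster of $i$ and to have a $y$-key below $N/2$, and
likewise for $j$. By reserving half of these indices for $i$ and half for
$j$, we see that~(c) holds with constant probability. Thus, the expected
number of critical pairs is $\Omega(n)$.

Suppose that we delete an index $\ell$. The number of critical pairs with
$y$-key $y_\ell$ changes by at most one. Any other pair can only cease to be
critical, by violating~(c). In this case, one of its indices has become the
unique index with the smallest $y$-key in the cluster of $\ell$. This happens
for at most one pair. Hence, deleting an index changes the number of critical
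pairs by at most $2$, and changing its keys changes the number by at most
$4$. The claim follows from the bounded differences inequality.
\end{proof}

A list of distinct edges is \emph{valid} for $S$ if it is sorted by length
and contains all edges of $\NNG(S)$.

\begin{lemma}\label{lem:swap}
Let $\{i,j\}$ be a critical pair, and let $z'$ be obtained from $z$ by
exchanging $z_i$ and $z_j$. Then no list of index pairs is valid for both
$S(x,y,z)$ and $S(x,y,z')$.
\end{lemma}

\begin{proof}
By~(a), the exchange reverses the relative order of $i$ and $j$ in $\prec$,
and it affects no other pair. By~(b), the left-to-right arrangement is the
same in both instances. Let $i^-$ and $j^-$ be the left neighbors of $i$ and
$j$. By~(c), the gaps $g_i$ and $g_j$ are short.

For $t,t'\in[0,1/9]$, we have
$|t-t'|\le|\rho(t)-\rho(t')|\le1.03\,|t-t'|$. By~(P1), the edges between
consecutive sites therefore compare in the same way as their gaps. Both
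coordinates increase along $\rho$, so the nearest neighbor of $p_i$ is
adjacent to it in the arrangement. The gap to the right of $t_i$, if it
exists, is larger than $g_i$, by~(i) and~(iii). Thus, $p_{i^-}p_i$ is an edge
of the nearest neighbor graph in both instances, and so is $p_{j^-}p_j$.
By~(iii), the first edge is shorter than the second in one instance and
longer in the other.
\end{proof}

\subsection{The Lower Bound}

By Lemma~\ref{lem:swap}, an algorithm has to break the tie of every critical
pair. To do so, it must $2$-expose the pair. This leads to our main result.

\begin{theorem}\label{thm:main}
A geometric program with space $b$ that reports a valid list for every set
$S$ of $n$ sites in general position needs time
$\Omega\big(n^3/(b^2\log^8n)\big)$.
In particular, let $s\in\{1,\dots,n\}$. Every algorithm with $O(s)$ cells of
workspace that reports the edges of $\EMST(S)$ in sorted order of length,
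with success probability at least $2/3$, needs expected time
\[
  \Omega\left(\frac{n^3}{s^2\log^{10}n}\right)
\]
on some input in general position. The same holds for $\NNG(S)$, $\RNG(S)$,
and $\DT(S)$.
\end{theorem}

\begin{proof}
Assume that a program $\Pi$ solves the problem in time
$T\le c'n^3/(b^2\log^8n)$, for a sufficiently small constant $c'>0$. Let
$S(x,y,z)$ be the instances that Lemma~\ref{lem:instances} provides for
$\Pi$. By Observation~\ref{obs:coins} and averaging, there is a deterministic
program $\Pi_\omega$ with space $O(b)$ and at most $15T$ steps that is correct
with probability at least $3/5$ over the choice of $(x,y,z)$.

Fix $z$. We take $x$ as the keys of level $1$ and $y$ as the keys of level
$2$. The view of a set $I$ then determines the comparisons $x_i:x_j$ on $I$
and the restriction of $\prec$ to $I_1$. By Lemma~\ref{lem:instances},
$\Pi_\omega$ acts on our instances as a nested program of depth $2$. Let
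$\gamma$ be the constant from Lemma~\ref{lem:critical}. By
Theorem~\ref{thm:nested}, fewer than $\gamma n$ indices are $2$-exposed, with
probability at least $1-2/n$ over $(x,y)$. This holds for every $z$.

We say that a critical pair is \emph{missed} if neither of its indices is
$2$-exposed. Let $\mathcal M$ be the set of all triples $(x,y,z)$ with a
missed critical pair. By Lemma~\ref{lem:critical}, we have
$\Pr[\mathcal M]=1-o(1)$.

For $(x,y,z)\in\mathcal M$, let $\{i,j\}$ be the lexicographically first
missed pair, and let $z'$ be obtained by exchanging $z_i$ and $z_j$. Consider
a test on the computation path, with index set $I$. If $i$ and $j$ were both
in $I_1$, then they would be in $I_2$, because $y_i=y_j$. This is not the
case, so the exchange does not alter the restriction of $\prec$ to $I_1$. By
Lemma~\ref{lem:instances}, the program follows the same path on $S(x,y,z)$
and on $S(x,y,z')$, and it reports the same list. By Lemma~\ref{lem:swap},
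this list is wrong for at least one of the two instances.

The critical pairs depend only on $x$ and $y$, and the $2$-exposed indices
depend only on $x$, $y$, and the path. Hence, $(x,y,z')$ has the same missed
pairs as $(x,y,z)$. It follows that the map $(x,y,z)\mapsto(x,y,z')$
partitions $\mathcal M$ into pairs of equally likely triples, and
$\Pi_\omega$ is correct on at most one triple of each pair. Its success
probability is thus at most $1/2+o(1)<3/5$, a contradiction.

For the second statement, we set $b=O(s\log n)$, as in
Section~\ref{sec:model}, and we recall that all four graphs contain
$\NNG(S)$.
\end{proof}

For $\EMST(S)$, the algorithm of~\cite[Theorem~5.4]{BBM} matches
Theorem~\ref{thm:main} up to a polylogarithmic factor. The same is true for
$\RNG(S)$, by repeated use of~\cite[Lemma~3.3]{BBM}. If we replace the
parabola by a line and drop general position, the proof also shows that the
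bound holds for a one-dimensional problem: given $n$ real numbers, list the
pairs of consecutive numbers in the order of their differences.

\section{Conclusion}

Up to polylogarithmic factors, and for every size $s$ of the workspace, it
takes $n^3/s^2$ time to report the EMST in sorted order, and it takes $n^2/s$
time to test a single edge. The reason for the cubic bound is that sorting
the edges is a second sorting problem on top of the first one. Its input does
not fit into the workspace, and we have shown that it is essentially optimal
to recompute this input for every batch of $s$ output edges.

Several questions remain. We have not determined the logarithmic factors.
Theorem~\ref{thm:nested} holds for every depth $r$, and it would be
interesting to find a natural geometric problem that needs three or more
levels. Finally, one may ask whether the sorted order can be produced
polynomially faster when the coordinates are integers with $O(\log n)$ bits.
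A lower bound of $n^{2+\Omega(1)}$ for polylogarithmic workspace in that
setting would imply that a single bit of the output needs $n^{1+\Omega(1)}$
time. To prove such a bound for an explicit decision problem on general
branching programs is a well-known open problem~\cite{YZ23}.

\begin{thebibliography}{99}

\bibitem{AMRW11}
T.~Asano, W.~Mulzer, G.~Rote, and Y.~Wang.
Constant-work-space algorithms for geometric problems.
\emph{J. Comput. Geom.}, 2(1):46--68, 2011.

\bibitem{BBM}
B.~Banyassady, L.~Barba, and W.~Mulzer.
Time-space trade-offs for computing Euclidean minimum spanning trees.
arXiv:1712.06431. Preliminary version in \emph{Proc. 13th LATIN},
pages 108--119, 2018.

\bibitem{BKM18}
B.~Banyassady, M.~Korman, and W.~Mulzer.
Geometric algorithms with limited workspace: A survey.
arXiv:1806.05868, 2018.

\bibitem{Beame91}
P.~Beame.
A general sequential time-space tradeoff for finding unique elements.
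\emph{SIAM J. Comput.}, 20(2):270--277, 1991.

\bibitem{BCM13}
P.~Beame, R.~Clifford, and W.~Machmouchi.
Element distinctness, frequency moments, and sliding windows.
In \emph{Proc. 54th FOCS}, 2013. arXiv:1309.3690.

\bibitem{Blass81}
A.~Blass.
A partition theorem for perfect sets.
\emph{Proc. Amer. Math. Soc.}, 82(2):271--277, 1981.

\bibitem{BC82}
A.~Borodin and S.~Cook.
A time-space tradeoff for sorting on a general sequential model of
computation.
\emph{SIAM J. Comput.}, 11(2):287--297, 1982.

\bibitem{BFMUW87}
A.~Borodin, F.~Fich, F.~Meyer auf der Heide, E.~Upfal, and A.~Wigderson.
A time-space tradeoff for element distinctness.
\emph{SIAM J. Comput.}, 16(1):97--99, 1987.

\bibitem{CJWW22}
L.~Chen, C.~Jin, R.~R. Williams, and H.~Wu.
Truly low-space element distinctness and subset sum via pseudorandom hash
functions.
In \emph{Proc. 33rd SODA}, 2022. arXiv:2111.01759.

\bibitem{McDiarmid89}
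C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University
Press, 1989.

\bibitem{MSM85}
S.~Moran, M.~Snir, and U.~Manber.
Applications of Ramsey's theorem to decision tree complexity.
\emph{J. ACM}, 32(4):938--949, 1985.

\bibitem{PT25}
E.~Pyne and R.~Tell.
Composing low-space algorithms.
\emph{Electronic Colloquium on Computational Complexity}, 2025.

\bibitem{Yao94}
A.~C.-C. Yao.
Near-optimal time-space tradeoff for element distinctness.
\emph{SIAM J. Comput.}, 23(5):966--975, 1994.

\bibitem{YZ23}
H.~Yu and W.~Zhan.
Randomized vs.\ deterministic separation in time-space tradeoffs of
multi-output functions.
arXiv:2306.15817, 2023.

\end{thebibliography}

\end{document}
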